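\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\def\R{{\mathbb{R}}}
\def\esse{{\mathbb{S}}}
\def\PP{{\mathbb{P}}}
\def\HH{{\mathcal{H}}}
\def\eps{{\varepsilon}}
\def\dS{\,\mathrm{d}\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability of degree-two Rossby--Haurwitz waves]{A short proof of the quantitative stability of degree-two Rossby--Haurwitz waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, checkable by hand, of the theorem of Delgadino and Melzi that degree-2 Rossby--Haurwitz waves are orbitally stable with exponent $1/2$. The same proof gives exponent $1$ for every wave without a meridian plane of symmetry. Exponent $1$ was originally stated under a weaker hypothesis. We show that this statement is false, through examples for which $1/2$ is sharp.
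\end{abstract}

\maketitle

\section{Introduction}
The vorticity of an ideal fluid on the unit sphere $\esse^2\subset\R^3$ obeys the Euler equation
\begin{equation}\label{eq:euler}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\nabla^\perp=x\times\nabla$. Smooth data of mean zero have global smooth solutions, see \cite{Taylor}. Our stability estimates apply to these, and more generally to solutions in $C([0,\infty);L^2)$ that obey the conservation laws listed in Section~\ref{subsec:euler}.

A Rossby--Haurwitz (RH) wave is the superposition of a rigid rotation and a Laplace eigenfunction. Such waves are a basic model of planetary-scale atmospheric motion, see \cite{CG}. In degree 2, and with $R^u$ the rotation by the angle $u$ about the polar axis, they read
\begin{equation}\label{eq:RH}
\omega^{RH}_t(x)=\Omega x_3+\sum_{m=-2}^2c_{2,m}Y_{2,m}\big(R^{-\Omega t/3}x\big),
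\end{equation}
where the $Y_{2,m}$ are the real spherical harmonics.

Constantin--Germain \cite{CG} proved stability of the zonal waves \eqref{eq:RH} with $\Omega\neq0$, and conjectured orbital stability in general. The conjecture was proved by Cao--Wang--Zuo \cite{CWZ} through a compactness argument, and rates were then obtained by Delgadino--Melzi \cite{DM}. We give a simpler proof of the main theorem of \cite{DM}, with a necessary correction to its second part.

\begin{theorem}\label{thm:main}
Let $\omega^{RH}_t$ be a wave \eqref{eq:RH} with $\Omega\ne0$. There are $C,\bar\eps>0$ such that every solution of \eqref{eq:euler} with $\|\omega_0-\omega_0^{RH}\|_2<\bar\eps$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:half}
\inf_{\tau\ge0}\|\omega_t-\omega_\tau^{RH}\|_2\le C\|\omega_0-\omega_0^{RH}\|_2^{1/2}.
\end{equation}
If in addition
\begin{equation}\label{eq:chiral}
c_{2,-2}\,(c_{2,1}^2-c_{2,-1}^2)\ne2\,c_{2,2}\,c_{2,1}\,c_{2,-1},
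\end{equation}
then
\begin{equation}\label{eq:one}
\inf_{\tau\ge0}\|\omega_t-\omega_\tau^{RH}\|_2\le C\|\omega_0-\omega_0^{RH}\|_2.
\end{equation}
\end{theorem}

The orbit of a zonal wave is a single point, so \eqref{eq:half} also contains \cite[Theorem 1.1]{DM}. Condition \eqref{eq:chiral} says that no plane through the polar axis is a plane of symmetry of the wave.

In \cite[Theorem 1.3]{DM}, estimate \eqref{eq:one} is stated under the weaker hypothesis $c_{2,1}^2+c_{2,-1}^2>0$. Up to a polar rotation, the waves that satisfy this hypothesis but not \eqref{eq:chiral} are
\begin{equation}\label{eq:mirror}
\omega_0^{RH}=\Omega x_3+\alpha\big(x_1^2-\tfrac13\big)+\beta x_1x_3+\gamma\big(x_3^2-\tfrac13\big),\qquad\beta\ne0.
\end{equation}
The argument in \cite[Section 3.2.2]{DM} does not give \eqref{eq:one} for them. It recovers the coefficient of $Y_{2,-2}$ from the other three as $\sqrt{1-A^2-B^2-D^2}$, and this function fails to be Lipschitz where it vanishes, as it does at \eqref{eq:mirror}. The next theorem shows that the gap cannot be filled.

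\begin{theorem}\label{thm:sharp}
Let $\omega_0^{RH}$ be as in \eqref{eq:mirror}, and assume that
\begin{equation}\label{eq:fast}
\Omega^2(4\alpha^2+\beta^2)>(\beta^2-4\alpha\gamma)^2.
\end{equation}
There is $c>0$ such that, for every small $\eps>0$, some smooth solution of \eqref{eq:euler} satisfies
\[
\|\omega_0-\omega_0^{RH}\|_2=\eps\qquad\text{and}\qquad\sup_{t\ge0}\,\inf_{\tau\ge0}\|\omega_t-\omega_\tau^{RH}\|_2\ge c\,\eps^{1/2}.
\]
\end{theorem}

For instance, $2x_3+x_1x_3$ is a counterexample to the second part of \cite[Theorem 1.3]{DM}. It also follows that the exponent in \eqref{eq:half} cannot be raised in general, a question left open in \cite{DM}. The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:sharp}.

Our first step is the same as in \cite{DM}. Energy and enstrophy confine the solution near the first two shells, and the Casimirs $\int\omega^k$ then locate it within the second. This strategy is due to Wirosoetisno--Shepherd \cite{WS}, and its quantitative $L^2$ form to Elgindi \cite{Elgindi}.

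The simplification lies in the finite-dimensional problem that remains. In \cite{DM} it is solved with three different normal forms, an inverse function lemma at fold points, and several Jacobians obtained by computer algebra. We take as unknowns the coefficients of two characteristic polynomials. In these variables one formula gives all the Casimirs, and the Casimirs form an immersion \emph{at every point}. One first-order argument therefore covers all waves, and the exponent $1/2$ appears only at the end, when a square root is taken.

Several ingredients have precedents. The second shell is identified with symmetric matrices in \cite{DM} for the case $\Omega=0$. Polynomial equations for rotation invariants, derived from the Casimirs, enter the qualitative proof in \cite{CWZ}. Wang--Wang--Zhu \cite{WWZ} estimate symmetric polynomials before extracting roots on the hexagonal torus, where a phase condition like \eqref{eq:chiral} also appears. Computing spherical integrals through Gaussian ones is classical, see \cite{Folland,KW}. The growth in Theorem~\ref{thm:sharp} comes from a Jordan block of the linearized equation, a mechanism known for solitary waves \cite{CP}.

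Section~\ref{sec:prelim} fixes coordinates on the second shell and proves two standard lemmas. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:sharp}, and ends with the cases that we leave undecided.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Spherical harmonics}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\esse^2)$. The $l$-th shell $\HH^l$ is the eigenspace of $-\Delta$ with eigenvalue $l(l+1)$. The orthogonal projection onto it is $\PP_l$, and $\PP_{\ge3}=\sum_{l\ge3}\PP_l$. Each $Y\in\HH^2$ has a unique representation
\[
Y(x)=\tfrac12\,x\cdot Qx,\qquad
Q=\begin{pmatrix}-\frac q2+w_1&w_2&v_1\\ w_2&-\frac q2-w_1&v_2\\ v_1&v_2&q\end{pmatrix}.
\]
Put $v=v_1+iv_2$ and $w=w_1+iw_2$. If $Y=\sum c_{2,m}Y_{2,m}$, then $q$, $v$, $w$ are fixed positive multiples of $c_{2,0}$, $c_{2,1}+ic_{2,-1}$, $c_{2,2}+ic_{2,-2}$. Polar rotations act by $(q,v,w)\mapsto(q,e^{iu}v,e^{2iu}w)$, so they preserve
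\[
\zeta:=w\bar v^2\qquad\text{and}\qquad J:=\im\zeta.
\]
Condition \eqref{eq:chiral} means that $J\ne0$.

With $Q'$ the upper left $2\times2$ block of $Q$, we define $I(Y)=(q,n,s,d)\in\R^4$ by
\begin{equation}\label{eq:ND}
N(z):=\det(\mathrm{Id}-zQ')=1+qz+nz^2,\qquad D(z):=\det(\mathrm{Id}-zQ)=1-sz^2-dz^3.
\end{equation}
Expanding the determinants gives
\begin{equation}\label{eq:invariants}
n=\tfrac14q^2-|w|^2,\qquad s=\tfrac34q^2+|v|^2+|w|^2,\qquad d=qn+\tfrac12q|v|^2+\re\zeta.
\end{equation}
Hence $|w|^2$, $|v|^2$, $\re\zeta$ and $J^2=|w|^2|v|^4-(\re\zeta)^2$ are polynomials in $I(Y)$.

\subsection{Known results for Euler}\label{subsec:euler}
The flow \eqref{eq:euler} conserves the energy $-\frac12\langle\Delta^{-1}\omega,\omega\rangle$, the angular momentum $\PP_1\omega$, and the distribution function of $\omega$, see \cite[Section 2.4]{CG}. In particular it conserves $\|\omega\|_2$, as well as the Casimirs $\int f(\omega)\dS$ for Lipschitz $f$. On functions of mean zero we set
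\[
K:=\Delta^{-1}+\tfrac16.
\]
This operator equals $-\frac13$ on $\HH^1$ and vanishes on $\HH^2$. On the higher shells its eigenvalues lie in $[\frac1{12},\frac16]$.

\begin{lemma}\label{lem:high}
Let $r_t=\PP_{\ge3}\omega_t$. Then $\langle Kr_t,r_t\rangle$ is constant in time, and $\|r_t\|_2^2\le2\|r_0\|_2^2$.
\end{lemma}
\begin{proof}
Both terms on the right of $\langle Kr_t,r_t\rangle=\langle K\omega_t,\omega_t\rangle+\frac13\|\PP_1\omega_t\|_2^2$ are conserved. Therefore $\frac1{12}\|r_t\|_2^2\le\langle Kr_0,r_0\rangle\le\frac16\|r_0\|_2^2$.
\end{proof}

\subsection{An inverse function lemma}
We use the following version of \cite[Section 2.2]{Elgindi}.

\begin{lemma}\label{lem:inverse}
Let $F:\R^m\to\R^p$ be smooth, with injective differential at $y_*$. There is $C>0$ such that, for all small $\eta$, every continuous path with $|y_0-y_*|\le\eta$ and $\sup_{t\ge0}|F(y_t)-F(y_*)|\le\eta$ satisfies $\sup_{t\ge0}|y_t-y_*|\le C\eta$.
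\end{lemma}
\begin{proof}
By Taylor's formula, there are $C\ge1$ and $\rho>0$ such that $|y-y_*|\le C|F(y)-F(y_*)|$ on the ball $|y-y_*|\le\rho$. If $C\eta<\rho$, the path starts inside this ball and cannot reach its boundary.
\end{proof}

\section{Stability of RH waves}\label{sec:main}
The rotation $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ and the scalings $\omega_t\mapsto\lambda\omega_{\lambda t}$, $\lambda>0$, preserve the equation and the hypotheses of both theorems. We may therefore take $\Omega=1$. We write
\[
\omega_*=\omega_0^{RH}=x_3+Y_*,\qquad Y_t=\PP_2\omega_t,\qquad\eps=\|\omega_0-\omega_*\|_2\le1,
\]
and we attach the subscripts $*$ and $t$ to the quantities associated with $Y_*$ and $Y_t$. Implicit constants may depend on $\omega_*$, but not on time or on the perturbation. For $Y\in\HH^2$, consider the normalized Casimirs
\[
M_k(Y):=\frac1{4\pi\,k!}\int_{\esse^2}(x_3+Y)^k\dS.
\]

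\begin{lemma}\label{lem:casimir}
For each fixed $k$, we have $\|\omega_t-x_3-Y_t\|_2\le\sqrt2\,\eps$ and $|M_k(Y_t)-M_k(Y_*)|\lesssim\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:high}, $\|\omega_t-x_3-Y_t\|_2^2=\|\PP_1\omega_0-x_3\|_2^2+\|r_t\|_2^2\le2\eps^2$. Since $\HH^2$ is finite dimensional and $\|Y_t\|_2\le\|\omega_*\|_2+1$, the functions $x_3+Y_t$ and $\omega_*$ take values in a fixed bounded interval. Choose a Lipschitz $f:\R\to\R$ with $f(y)=y^k$ on that interval. Then
\[
\int f(x_3+Y_t)\dS=\int f(\omega_t)\dS+O(\eps)=\int f(\omega_0)\dS+O(\eps)=\int f(\omega_*)\dS+O(\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The main point is that the Casimirs never degenerate in the variables \eqref{eq:ND}.

\begin{lemma}\label{lem:immersion}
There are polynomials $F_k$ on $\R^4$ such that $M_k=F_k\circ I$, and the differential of $F=(F_2,\dots,F_9)$ is injective at every point of $\R^4$.
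\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The path $I(Y_t)$ is continuous and starts within $O(\eps)$ of $I(Y_*)$. For small $\eps$, Lemmas~\ref{lem:inverse}, \ref{lem:casimir} and~\ref{lem:immersion} give $|I(Y_t)-I(Y_*)|\lesssim\eps$ for all $t$. By \eqref{eq:invariants}, each of
\[
q,\qquad|v|^2,\qquad|w|^2,\qquad\re\zeta,\qquad J^2
\]
stays within $O(\eps)$ of its value at $Y_*$. Set $\eta=\eps^{1/2}$ if $J_*=0$, and $\eta=\eps$ if $J_*\ne0$. Then $|J_t-J_*|\lesssim\eta$: this is immediate in the first case, and follows from Lemma~\ref{lem:inverse} for the map $y\mapsto y^2$ in the second. Thus $|\zeta_t-\zeta_*|\lesssim\eta$.

Fix $t$. The distance from $Y_t$ to the set of polar rotations of $Y_*$ does not change if we rotate either function about the polar axis. If $v_*\ne0$, we rotate so that $v_t,v_*\ge0$. Then $|v_t-v_*|\le|v_t^2-v_*^2|/v_*\lesssim\eps$, and the identity $w=\zeta/v^2$ gives $|w_t-w_*|\lesssim\eta$. If $v_*=0$, then $J_*=0$, and we rotate so that $w_t,w_*\ge0$. In that case
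\[
|v_t|^2+|w_t-w_*|^2\le|v_t|^2+|w_t^2-w_*^2|\lesssim\eps=\eta^2.
\]
Either way, $x_3+Y_t$ lies within $O(\eta)$ of a polar rotation of $\omega_*$, and by Lemma~\ref{lem:casimir} so does $\omega_t$. Every such rotation is $\omega_\tau^{RH}$ for some $\tau\ge0$, which proves \eqref{eq:half} and \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:immersion}]
Let $\xi$ be a standard Gaussian vector in $\R^3$. By Cramer's rule, the $(3,3)$ entry of $(\mathrm{Id}-zQ)^{-1}$ is $N/D$. Completing the square, we get for small $z$
\[
\mathbb{E}\exp\big(\lambda\xi_3+\tfrac z2\,\xi\cdot Q\xi\big)=D^{-1/2}\exp\Big(\frac{\lambda^2N}{2D}\Big)=\sum_{j\ge0}\frac{\lambda^{2j}}{2^jj!}\,N^jD^{-j-1/2}.
\]
The coefficient of $\lambda^{2j}z^{k-2j}$ is the Gaussian mean of $x_3^{2j}Y^{k-2j}/\big((2j)!\,(k-2j)!\big)$. This polynomial is homogeneous of degree $2k-2j$, so its Gaussian mean equals its spherical mean times $\mathbb{E}|\xi|^{2k-2j}=(2k-2j+1)!!$. The remaining terms in the binomial expansion of $(x_3+Y)^k/k!$ are odd in $x$. Writing $[z^m]$ for the coefficient of $z^m$, we conclude that $M_k=F_k\circ I$ with
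\begin{equation}\label{eq:Fk}
F_k=\sum_{0\le2j\le k}\frac{[z^{k-2j}]\,N^jD^{-j-1/2}}{2^j\,j!\,(2k-2j+1)!!}.
\end{equation}
All coefficients needed below can be read off from the binomial series
\[
D^{-a}=1+a\,(sz^2+dz^3)+\tfrac{a(a+1)}2\,(sz^2+dz^3)^2+\tfrac{a(a+1)(a+2)}6\,s^3z^6+O(z^7).
\]

First,
\[
F_2=\frac s{30}+\frac16,\qquad F_3=\frac{d+7q}{210},\qquad F_4=\frac n{210}+\frac{s^2}{2520}+\frac s{140}+\frac1{120},
\]
so any vector in the kernel of the differential of $F$ is a multiple of $X=\partial_q-7\partial_d$. We apply $X$ to \eqref{eq:Fk}, using $XN=z$ and $XD=7z^3$. Differentiating $N$ in the term $j+1$ and $D$ in the term $j$ produces the same series, with relative weights $k-j+\frac12$ and $-7(j+\frac12)$. Hence
\[
T_k:=(2k+1)!!\,XF_k=\sum_{0\le2j\le k-3}(k-3-8j)\,\frac{(2k+1)!!}{2^j\,j!\,(2k-2j+1)!!}\,[z^{k-3-2j}]\,N^jD^{-j-3/2}.
\]
It remains to see that $T_5,\dots,T_9$ have no common zero. Term by term,
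\begin{align*}
T_5&=3s-33,&
T_7&=\tfrac{15}2s^2-30\big(n+\tfrac52s\big)-\tfrac{585}2,\\
T_6&=\tfrac92d-\tfrac{65}2q,&
T_8&=\tfrac{15}4\big(5sd-17(d+qs)-187q\big).
\end{align*}
The first row vanishes only for $s=11$, $n=-7$. The second row then vanishes only if $9d=65q$ and $38d=374q$, that is, $d=q=0$. At this single remaining point,
\[
T_9=\tfrac{105}8s^3-19\big(\tfrac{35}8s^2+\tfrac52ns\big)-\tfrac{1615}4\big(2n+\tfrac72s\big)-\tfrac{14535}8=-640\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\{f,g\}=\nabla^\perp f\cdot\nabla g$, so that $\{x_1,x_2\}=x_3$ and cyclically. Integration by parts shows that $\langle f,\{g,h\}\rangle$ is antisymmetric in its three arguments. Each $\{x_i,\cdot\}$ is an infinitesimal rotation and so preserves every shell. In particular $\{x_3,\cdot\}=-\partial_\phi$, where $\phi$ is the longitude.

For the waves \eqref{eq:mirror} we have $v_*=\beta$ and $J_*=0$. We look for a perturbation in the higher shells that pushes $J$ away from zero at a constant rate.

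\begin{lemma}\label{lem:jordan}
Under the hypotheses of Theorem~\ref{thm:sharp}, there is a smooth function $h=\PP_{\ge3}h$ such that $Z:=\{h,\omega_*\}$ belongs to $\HH^2$ and $J'(Y_*)Z\ne0$.
\end{lemma}

Again, the proof of the lemma comes after that of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The operator $K$ is invertible on the shells $l\ge3$, and its inverse there preserves smoothness. Rescale $h$ so that $\|K^{-1}h\|_2=1$, and take $\omega_0=\omega_*+\eps K^{-1}h$. Then $\PP_1\omega_t=x_3$, and \eqref{eq:euler} becomes
\[
\partial_t\omega=-\{K\omega,\omega\}=-\tfrac13\partial_\phi\omega-\{Kr,\omega\}.
\]
We replace $\omega_t$ by $\omega_t\circ R^{t/3}$ and keep the notation $\omega_t=x_3+Y_t+r_t$. This removes the term $-\frac13\partial_\phi\omega$, and affects neither Lemma~\ref{lem:high} nor the distance to the orbit. For a fixed smooth $g$, we have $\langle Kr_t,\{g,r_t\}\rangle=\langle r_t,\{\Delta^{-1}r_t,g\}\rangle=O(\eps^2)$. Therefore
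\begin{equation}\label{eq:test}
\frac{\mathrm d}{\mathrm dt}\langle\omega_t,g\rangle=\langle Kr_t,\{g,\omega_t\}\rangle=\langle Kr_t,\{g,\omega_*\}\rangle+O\big(\eps\|Y_t-Y_*\|_2+\eps^2\big).
\end{equation}
Let $\delta\in(0,1)$ and $\eps\le\delta^2$, and consider times $t\le T:=\delta\eps^{-1/2}$. Note that $T\geq1$. We use \eqref{eq:test} three times, with constants independent of $\delta$.

First, let $g$ run over a basis of $\HH^2$. Since $Y_t$ is bounded, we get $\|\partial_tY_t\|_2\lesssim\eps$. Hence $\|Y_t-Y_*\|_2\lesssim\eps T$, and the error in \eqref{eq:test} is $O(\eps^2T)$.

Second, take $g=h$. The main term $\langle Kr_t,Z\rangle$ vanishes, so $|\langle r_t-r_0,h\rangle|\lesssim\eps^2T^2=\delta^2\eps$. As $\langle Kr_t,r_t\rangle$ is conserved and $Kr_0=\eps h$,
\[
\tfrac1{12}\|r_t-r_0\|_2^2\le\langle K(r_t-r_0),r_t-r_0\rangle=-2\eps\langle h,r_t-r_0\rangle\lesssim\delta^2\eps^2.
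\]
Thus $Kr_t=\eps h+O(\delta\eps)$ in $L^2$.

Third, return to $g\in\HH^2$. Since $\langle h,\{g,\omega_*\}\rangle=-\langle Z,g\rangle$, we now obtain $\partial_tY_t=-\eps Z+O(\delta\eps)$. Integrating up to time $T$ and expanding the polynomial $J$ at $Y_*$, we find
\[
J(Y_T)=-\delta\eps^{1/2}J'(Y_*)Z+O(\delta^2\eps^{1/2}).
\]
For a fixed small $\delta$, this gives $|J(Y_T)|\gtrsim\eps^{1/2}$. The function $J$ is Lipschitz on bounded sets and vanishes on all polar rotations of $Y_*$. Hence $\inf_\tau\|\omega_T-\omega_\tau^{RH}\|_2\gtrsim\eps^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jordan}]
\textbf{Solving $\{H,\omega_*\}=x_1x_2$.} Regard \eqref{eq:mirror} as a polynomial on the $(x_1,x_3)$ plane, and consider the affine vector field $V=(-\partial_3\omega_*,\partial_1\omega_*)$. For $H=H(x_1,x_3)$, the chain rule gives $\{H,\omega_*\}=x_2\,V\cdot\nabla H$. So it suffices to solve $V\cdot\nabla H=x_1$ on the closed unit disk.

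The field $V$ has no zero on this disk. Indeed, at a point of the disk where $\partial_1\omega_*=2\alpha x_1+\beta x_3=0$, condition \eqref{eq:fast} gives
\[
|\partial_3\omega_*-1|=|\beta x_1+2\gamma x_3|\le\frac{|\beta^2-4\alpha\gamma|}{\sqrt{4\alpha^2+\beta^2}}<1.
\]
The image of the disk under $V$ is thus a compact convex set that misses the origin, so $e\cdot V>0$ on the disk for some unit vector $e$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on the disk and compactly supported in $\{e\cdot V>0\}$. The field $\chi V+(1-\chi)e$ is bounded, and its component along $e$ has a positive lower bound. Each of its trajectories therefore crosses the line $e^\perp$ exactly once, and transversally. Integrating $x_1$ along trajectories from this line gives a smooth solution $H$.

\textbf{Removing the low shells.} Let $E\subset\HH^2$ consist of the functions that are even in $x_2$, that is, those with $v$ and $w$ real. On $E$, the map $(q,v,w)\mapsto(q,v^2,wv^2)$ is a polynomial function of $I$, and its Jacobian at $Y_*$ is $2\beta^3\ne0$. Hence $I|_E$ has injective differential at $Y_*$, and by Lemma~\ref{lem:immersion} so does $(M_2,\dots,M_9)|_E$. The gradient of $M_k$ at $Y_*$ is a multiple of $\PP_2(\omega_*^{k-1})\in E$, so these functions span $E$. Since $\PP_2H\in E$, there is a polynomial $p$ with $\PP_2(H-p(\omega_*))=0$. Set
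\[
h=H-p(\omega_*)-\mu x_3,
\]
choosing $\mu\in\R$ and the constant term of $p$ so that $h$ is orthogonal to $x_3$ and to $1$. Then
\[
Z=\{h,\omega_*\}=x_1x_2+\mu\,\partial_\phi Y_*\in\HH^2.
\]
By parity, $h$ is orthogonal to $x_2$. It is also orthogonal to $x_1$, because $\{Y_*,x_2\}\in\HH^2$ and so
\[
0=\langle x_2,Z\rangle=\langle h,\{\omega_*,x_2\}\rangle=\langle h,-x_1+\{Y_*,x_2\}\rangle=-\langle h,x_1\rangle.
\]
Thus $h=\PP_{\ge3}h$. Finally, $J$ is invariant under polar rotations and $x_1x_2$ is the direction of the coordinate $w_2$, so $J'(Y_*)Z=\partial_{w_2}J(Y_*)=\beta^2\ne0$.
\end{proof}

\subsection{Remarks and open problems}
For the waves \eqref{eq:mirror} that violate \eqref{eq:fast}, we prove \eqref{eq:half} but we neither prove nor disprove \eqref{eq:one}. These are the only instances of \cite[Theorem 1.3]{DM} left undecided here, and the argument of \cite{DM} does not give \eqref{eq:one} for them either. We also do not determine the best exponent when $c_{2,1}=c_{2,-1}=0$.

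Unless $s_*=11$, the proof of Theorem~\ref{thm:main} needs only $F_2,\dots,F_5$. In the normalization $\|Y_*\|_2=1$ used in \cite{DM}, this exceptional value corresponds to $\Omega^2=15/(44\pi)$, in agreement with the Jacobian computed there.

The case $\Omega=0$ is the subject of a separate statement, \cite[Theorem 1.2]{DM}. There only the term $j=0$ of \eqref{eq:Fk} is present, so the second and third Casimirs determine $s$ and $d$, and with them the characteristic polynomial of $Q_t$, up to $O(\eps)$. Diagonalizing gives stability modulo $SO(3)$, with exponent $1$ if the eigenvalues of $Q_*$ are simple and $1/2$ if one is double. In the latter case we do not recover the exponent $1$ stated in \cite{DM}.

\end{document}
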